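\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}
\title{Classically hyperbolic orbifolds with vanishing Kobayashi pseudodistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct orbifolds which are hyperbolic in the classical sense although
their non-classical Kobayashi pseudodistance vanishes identically: a compact
one on $\P_2$, and smooth ones on $\C^n$ for all $n\ge2$ and all finite
multiplicities. The first also separates the two kinds of orbifold rational
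points.
\end{abstract}
\maketitle

\section{Introduction}
An orbifold in the sense of \cite{C} carries two Kobayashi pseudodistances.
The ``classical'' one is defined by discs whose contact orders with the
boundary are multiples of the multiplicities. For the ``non-classical'' one
they only need to be at least as large. Campana and Winkelmann \cite{CW}
proved that the two resulting notions of hyperbolicity agree for curves, and
asked about higher dimensions. Rousseau \cite{R} showed that for curves even
the pseudodistances agree, and he found an orbifold surface which is
hyperbolic in the classical sense only.

One might still expect the discrepancy to be confined to an exceptional set.
We show that it can be total: one pseudodistance is a distance and the other
one is zero.

Our first example consists of five plane octics of multiplicity two. It is
classically hyperbolic, yet it receives a birational orbifold morphism from
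$\C^2$ (thm.~\ref{thm-plane}). It has finitely many classical points over
every number field, while its non-classical points are Zariski dense
(thm.~\ref{thm-arith}).

This example depends on singularities of the boundary. We therefore also
construct a normal crossing hypersurface in $\C^n$ for which the same gap
occurs for all finite multiplicities at once (thm.~\ref{thm-smooth}). In
particular, the non-classical pseudodistances need not tend to the Kobayashi
pseudodistance of the complement as the multiplicity grows.

We do not reach the central conjectures of \cite{C}, which concern orbifolds
that are both smooth and projective. For those we separate the two notions
only along a curve (prop.~\ref{prop-line}).

\section{The two pseudodistances}
We use the terminology of \cite{CW}. Let $X$ be a connected complex manifold
and $\Delta=\sum(1-\frac1{m_i})Z_i$ a locally finite sum, with distinct
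irreducible hypersurfaces $Z_i$ and $m_i\in\{2,3,\dots,\infty\}$. The
orbifold $(X/\Delta)$ is {\em smooth} if $|\Delta|$ has simple normal
crossings.

Let $D$ be the unit disc, with the metric $|dz|/(1-|z|^2)$. A holomorphic map
$h:D\to X$ with $h(D)\not\subset|\Delta|$ is an {\em orbifold disc} if all
points of $h^*Z_i$ have multiplicity at least $m_i$, for every $i$. It is
{\em classical} if these multiplicities are divisible by $m_i$. If
$m_i=\infty$, the disc has to avoid $Z_i$.

We write $d$ (resp.~$d^*$) for the largest pseudodistance for which all
orbifold discs (resp.~all classical ones) are distance-decreasing. Thus
$d\le d^*$. If $d^*$ is a distance, the orbifold is {\em classically
hyperbolic}. A holomorphic map $\Phi:Y\to X$ from a manifold, with image not
contained in $|\Delta|$, is an {\em orbifold morphism} if $\Phi\circ h$ is an
orbifold disc for every disc $h$ in $Y$ not contained in $\Phi^{-1}|\Delta|$.

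\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item If $\|h'(0)\|\le 1$ for all classical discs $h$ and some continuous
Finsler metric, then $d^*$ dominates the distance of this metric.
\item Assume that all $m_i$ are finite and that $d(x_k,y_k)\to0$ for a
sequence every tail of which is dense in $X\times X$. Then $d\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, precompose with automorphisms of $D$ and integrate.

Outside $|\Delta|$ the pseudodistance $d$ is dominated by the Kobayashi
pseudodistance of $X\setminus|\Delta|$. Hence it is continuous there, and so
it vanishes there. For $x\in|\Delta|$ take a disc $h$ with $h(0)=x$ which
meets $|\Delta|$ only at $0$. Then $z\mapsto h(z^e)$ is an orbifold disc for
large $e$. So $x$ is a $d$-limit of points outside $|\Delta|$.
\end{proof}

We also use two classical facts.

{\em Nevanlinna's theorem} \cite{N}: a holomorphic map $\C\to\P_1$ is
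constant if there are five values all of whose preimages are multiple.

{\em Brody's lemma} \cite{B}: if $X$ is compact and $\|h_\nu'(0)\|\to\infty$
for some discs $h_\nu$, then there are reparametrizations $g_\nu$ of $h_\nu$,
defined on discs of radii $R_\nu\to\infty$, with $\|g_\nu'(0)\|=1$ and
$\|g_\nu'(z)\|\le R_\nu^2/(R_\nu^2-|z|^2)$.

\section{A pencil of octics}\label{sec-pencil}
\subsection{The Geiser involution}
Let $p_1,\dots,p_7\in\P_2(\Q)$ be points of which no three lie on a line and
no six on a conic. Let $\pi:S\to\P_2$ be their blow-up, $E_j$ the exceptional
curves, $E=\sum E_j$, and $H$ the pull-back of a line. Then $S$ is a del Pezzo
surface of degree two. Its Geiser involution $\iota$ is defined over $\Q$ and
acts on the Picard group by $x\mapsto -x+(x\cdot K_S)K_S$
(see \cite{Do}, \S8.7).

Put $\pi'=\pi\circ\iota$, $E_j'=\iota(E_j)$ and $L=\iota^*H$. Then $\pi'$
contracts $E_j'$ to $p_j$, and
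\[
L+3E\sim 8H,\qquad L\cdot E_k=3,\qquad E'_j\cdot E_k=1+\delta_{jk}.
\]

\subsection{The pencil}
We work in the target plane of $\pi'$. Choose a rational point $q$ which lies
neither on $\pi'(E)$ nor on a line through two of the $p_j$. We also require
that for each $j$ the strict transform under $\pi'$ of the line $qp_j$ is
transversal to $E$. This holds for general $q$, because the pencil $|L-E_j'|$
has no base points.

Choose affine coordinates $(t,w)$ over $\Q$ such that $q$ lies at infinity,
the lines through $q$ are $\ell_a=\{t=a\}$, and all $p_j=(b_j,c_j)$ are finite
points. The $b_j$ are distinct. Let $C_a=\pi'^*\ell_a$ for $a\in\P_1$. Since
$C_a+3E\sim8H$, there are octic forms $A,B$ over $\Q$ with
\[
\operatorname{div}\pi^*(A-aB)=C_a+3E,\qquad
\operatorname{div}\pi^*B=C_\infty+3E .
\]
Two distinct curves $C_a$ meet only in $\pi'^{-1}(q)$, which is not on $E$.

\begin{lemma}\label{lem-odd}
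Let $C$ be an irreducible component of some $C_a$. Then $C\simeq\P_1$ and
$C\not\subset E$. For $a'\ne a$, the divisor $(C_{a'}+3E)|_C$ has odd
multiplicity in at least six points.
\end{lemma}
\begin{proof}
It suffices to find six points at which $C$ meets $E$ with odd multiplicity.

If $a$ is none of the $b_j$, then $C=C_a$ and $C\cdot E_k=3$. Each of the
seven disjoint curves $E_k$ provides such a point.

If $a=b_j$, there are two components. One is $E_j'$, which has intersection
number one with six of the $E_k$. The other one is the strict transform of
$qp_j$. It meets $E$ transversally in $21-8=13$ points.
\end{proof}

\section{An orbifold plane}
The function $t$ is non-constant on the rational curve $\pi'(E_1)$. So we can
choose five rational points $(a_i,w_i)\in\pi'(E_1)$ such that the $a_i$ are
distinct, differ from all $b_j$, and the $C_{a_i}$ are transversal to $E$. Put
\[
F_i=A-a_iB,\qquad Z_i=\{F_i=0\},\qquad \Delta=\frac12\sum_{i=1}^5Z_i .
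\]
Each $Z_i=\pi(C_{a_i})$ is an irreducible octic whose only singularities are
ordinary triple points at $p_1,\dots,p_7$.

\begin{theorem}\label{thm-plane}
The compact orbifold $(\P_2/\Delta)$ is classically hyperbolic.

On the other hand, there is a birational morphism $\Phi:\C^2\to\P_2$, defined
over $\Q$, which is an orbifold morphism to $(\P_2/\Delta)$. In particular,
$(\P_2/\Delta)$ contains a dense orbifold entire curve, and its non-classical
pseudodistance vanishes identically.
\end{theorem}
\begin{proof}
{\em Classical hyperbolicity.} We start as in \cite{CW}. By
lemma~\ref{lem-basic} it suffices to bound the derivatives at $0$ of classical
discs. If they are unbounded, Brody's lemma yields a non-constant map
$g:\C\to\P_2$ which is a limit of reparametrized classical discs. Let $\hat g$
be a lift of $g$ to $\C^3\setminus\{0\}$. By Hurwitz's theorem, each
$F_i(\hat g)$ either vanishes identically or has only zeros of even order.

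Consider $u=(A/B)\circ g:\C\to\P_1$. Suppose that $u$ is not constant. For
$j\ne i$ we have
\[
\frac{u-a_i}{u-a_j}=\frac{F_i(\hat g)}{F_j(\hat g)} .
\]
So $u$ takes each of the five values $a_i$ with even multiplicities only,
contrary to Nevanlinna's theorem. Hence $u$ is a constant $a$, and the lift
$\tilde g:\C\to S$ of $g$ maps to a component $C$ of $C_a$.

Choose $i$ with $a_i\ne a$. The divisor of $F_i(\hat g)$ is the pull-back of
$(C_{a_i}+3E)|_C$ by $\tilde g$, and it is even. By lemma~\ref{lem-odd}, the
map $\tilde g:\C\to C\simeq\P_1$ has six values with only multiple preimages.
Thus it is constant, a contradiction. This argument includes the case
$g(\C)\subset|\Delta|$.

{\em The morphism.} Choose $P\in\Q[t]$ with $P(a_i)=w_i$ and $P(b_j)=c_j+1$.
Define a birational morphism $\Psi:\C^2\to\C^2$ by
\[
\Psi(t,z)=\Bigl(t,\ P(t)+z\prod_i(t-a_i)\prod_j(t-b_j)\Bigr).
\]
Its image contains none of the $p_j$. So $\tilde\Psi=\pi'^{-1}\circ\Psi$ is a
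morphism to $S$, and $\Phi=\pi\circ\tilde\Psi$ is a birational morphism. We
have
\[
\Phi^*Z_i=\{t=a_i\}+3\,\tilde\Psi^*E .
\]
Now $\Psi$ contracts the line $\{t=a_i\}$ to the point
$(a_i,w_i)\in\pi'(E_1)$. Hence this line is a component of $\tilde\Psi^*E$.
It follows that
\begin{equation}\label{eq-three}
\text{every component of $\Phi^*Z_i$ has multiplicity at least }3 .
\end{equation}
Therefore $\Phi$ is an orbifold morphism.

The image under $\Phi$ of a dense entire curve in $\C^2$ is a dense orbifold
entire curve. Since $d$ vanishes along it, $d\equiv0$ by
lemma~\ref{lem-basic}.
\end{proof}

A single octic suffices to show that the smoothness hypothesis in the orbifold
Green--Griffiths--Lang conjecture (\cite{CDR}, Conj.~A) cannot be weakened to
``klt''.

\begin{corollary}
The pair $(\P_2/\frac12Z_1)$ is klt and $K_{\P_2}+\frac12Z_1$ is ample.
Nevertheless $d\equiv0$, and there is a dense orbifold entire curve.
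\end{corollary}
\begin{proof}
Ordinary triple points are klt for the coefficient $\frac12$, and
$K_{\P_2}+\frac12Z_1$ has degree one. Finally, $\Phi$ is also an orbifold
morphism to this smaller orbifold structure.
\end{proof}

\begin{remark}
The double plane branched along $Z_1$ has only $D_4$-singularities and is of
general type. By \cite{GHX1}, Thm.~1.1, the classical entire curves of
$(\P_2/\frac12Z_1)$ therefore lie in finitely many algebraic curves.
\end{remark}

\section{Rational points}
Let $k$ be a number field and $\Sigma$ a finite set of places containing the
infinite ones. For $x\in\P_2(k)\setminus|\Delta|$ and $v\notin\Sigma$ let
$n_{i,v}(x)$ be the valuation of $F_i$ at a $v$-primitive coordinate vector of
$x$. As in \cite{D} and \cite{C'}, we call $x$ a {\em classical point} of
$(\P_2/\Delta)$ if all $n_{i,v}(x)$ are even. We call it a {\em non-classical
point} if each $n_{i,v}(x)$ is zero or at least two.

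\begin{theorem}\label{thm-arith}
For all $k$ and $\Sigma$, the orbifold $(\P_2/\Delta)$ has only finitely many
classical points. For $k=\Q$ and suitable $\Sigma$, its non-classical points
are Zariski dense.
\end{theorem}
\begin{proof}
We use descent as in \cite{D}. Enlarge $\Sigma$ so that the ring
$\O_\Sigma$ of $\Sigma$-integers is principal. Let $k'$ be the finite
extension generated by the square roots of its units. A classical point $x$
has a primitive coordinate vector $\hat x$ over $\O_\Sigma$, and all
$F_i(\hat x)$ are squares in $k'$.

Hence $a=(A/B)(x)$ lifts to a $k'$-rational point of the smooth projective
curve given by
\[
y_i^2=\frac{t-a_i}{t-a_1},\qquad i=2,\dots,5 .
\]
This is a cover of $\P_1$ of degree $16$, with ramification index two above
five points. So it has genus five. By Faltings' theorem \cite{F}, only
finitely many values $a$ occur, and they differ from $a_1$.

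Fix such a value and a component $C$ of $C_a$. Let $\lambda$ be a coordinate
of $\P_2$ which does not vanish identically on $\pi(C)$. By
lemma~\ref{lem-odd}, the double cover $y^2=F_1/\lambda^8$ of $C$ has genus at
least two. All but finitely many classical points on $\pi(C)$ lift to
$k'$-rational points of this cover. So Faltings' theorem applies again.

For the second statement write $\Phi=[\Phi_0:\Phi_1:\Phi_2]$, with polynomials
$\Phi_\nu$ generating the unit ideal of $\Q[t,z]$. For suitable $N$ they lie
in $\Z[\frac1N][t,z]$ and generate the unit ideal of this ring. By
\eqref{eq-three} we may also assume that each $F_i(\Phi_0,\Phi_1,\Phi_2)$ is a
unit of $\Z[\frac1N]$ times a product of powers of integral polynomials, with
all exponents at least three. If $\Sigma$ contains the primes dividing $N$,
then all points of $\Phi(\Z^2)\setminus|\Delta|$ are non-classical points.
\end{proof}

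\section{Excluding discs}
We turn to smooth orbifolds. We will obstruct classical discs one at a time
and then use compactness. This way of arguing goes back to Rosay and Rudin
\cite{RR} and to Buzzard and Forn\ae ss \cite{BF}. The additional point is
that our obstacles have to let certain non-classical discs pass.

\begin{definition}
Let $\cF$ be a family of holomorphic functions on $X=\C^n$, or of homogeneous
forms on $X=\P_n$. We say that $\cF$ {\em excludes} a holomorphic map
$g:D\to X$ if there are $F,F'\in\cF$ and closed discs $U,U'\subset D$ such
that
\begin{enumerate}
\item $F\circ g$ has no zero on $\partial U$, and $F'\circ g$ has no zero on
$\partial U'$;
\item the numbers of zeros of $F\circ g$ in $U$ and of $F'\circ g$ in $U'$,
counted with multiplicity, are coprime positive integers.
\end{enumerate}
We allow $F=F'$ and $U=U'$, so one simple zero is enough.
\end{definition}

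If all components of the hypersurfaces $\{F=0\}$, $F\in\cF$, occur in $\Delta$
with the same multiplicity $m\in\{2,\dots,\infty\}$, then an excluded map is
not a classical disc.

\begin{lemma}\label{lem-finite}
Let $K\subset X$ be compact. Let $\cG$ be a compact set of holomorphic maps
$D\to X$ with values in $K$, each of which is excluded by $\cF$. Then a finite
subfamily of $\cF$ excludes all members of $\cG$. It still does so after any
perturbation which is sufficiently small on $K$.
\end{lemma}
\begin{proof}
By Rouch\'e's theorem, the conditions of the definition are open in
$(g,F,F')$. Take a finite subcover of $\cG$.
\end{proof}

\begin{proposition}\label{prop-line}
Let $n,M\ge2$ and let $\Lambda\subset\P_n$ be a line. There is a hypersurface
$Z\subset\P_n$ with simple normal crossings such that
$(\P_n/(1-\frac1m)Z)$ is classically hyperbolic for every $m\ge2$, while the
inclusion of $\Lambda$ is an orbifold morphism for all $m\le M$.
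\end{proposition}
\begin{proof}
For $e\in\{M,M+1\}$ consider the forms $\lambda^e+Q$, where $\lambda$ is a
linear form not vanishing identically on $\Lambda$ and $Q$ is a form of degree
$e$ vanishing on $\Lambda$. Each has a single zero on $\Lambda$, of order $e$.
Choose a dense sequence of such forms for both values of $e$, in such a way
that all these zeros are distinct. Let $\cF$ be the resulting family.

Then $\cF$ excludes every non-constant $g:D\to\P_n$. Indeed, if
$g(D)\subset\Lambda$, we find zeros of orders $M$ and $M+1$. Otherwise take
$z_0$ with $g(z_0)\notin\Lambda$ and $g'(z_0)\ne0$. The $1$-jet of $Q$ at
$g(z_0)$ is arbitrary, so some $\lambda^e+Q$ has a simple zero along $g$ at
$z_0$. A nearby member of $\cF$ excludes $g$.

Apply lemma~\ref{lem-finite} to the set $\cG$ of all $g$ with $\|g'(0)\|=1$
and $\|g'\|\le2$ on $D$. Perturb the terms $Q$ of the finitely many forms
generically, and let $Z$ be the union of their zero sets. Outside $\Lambda$ it
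has simple normal crossings by Bertini's theorem. At a point of $\Lambda$ at
most one of the forms vanishes, and generically its differential there is not
zero.

No member of $\cG$ is a classical disc. By Brody's lemma the derivatives at
$0$ of classical discs are therefore bounded, and lemma~\ref{lem-basic}
applies. Each component of $Z$ meets $\Lambda$ with order at least $M$.
\end{proof}

\section{Approximation}
From now on $n\ge2$, the norm on $\C^n$ is the maximum norm, and
$P_\rho=\{\|x\|\le\rho\}$. A {\em polynomial curve} is the image of a
non-constant polynomial map $\C\to\C^n$. Its normalization is $\C$, and
divisors on it are understood on the normalization.

Finitely many functions have {\em normal crossings} on a set if, at each of
its points, those which vanish there have linearly independent differentials.
On a compact set this is an open condition.

The first lemma removes unwanted intersections with a curve.

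\begin{lemma}\label{lem-zeros}
Let $K\subset\C^n$ be compact and polynomially convex, and let $\Gamma$ be a
finite union of polynomial curves. Let $F$ be holomorphic near $K$, with only
isolated zeros on $\Gamma$. Then $F$ is a uniform limit, on a neighbourhood of
$K$, of entire functions which have the same divisor as $F$ on $\Gamma\cap K$
and no zeros on $\Gamma\setminus K$.
\end{lemma}
\begin{proof}
Choose an open polynomial polyhedron $U\supset K$ on which $F$ is defined. We
take it so small that the zeros of $F|_\Gamma$ and the singular points of
$\Gamma$ in $U$ all lie in $K$. Let $\nu$ be the normalization of $\Gamma$. By
the maximum principle the components of $\nu^{-1}(U)$ are simply connected. So
on each copy of $\C$ we can write $F\circ\nu=pe^{a}$, where $p$ is a
polynomial with all its zeros in $\nu^{-1}(K)$ and $a$ is holomorphic on
$\nu^{-1}(U)$.

By Runge's theorem with interpolation there are polynomials $a_s\to a$ with
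the following properties. Above the singular points of $\Gamma$ in $U$, the
function $a_s-a$ vanishes to high order. Above the other singular points,
$pe^{a_s}-1$ vanishes to high order. Then the functions $pe^{a_s}$ descend to
a holomorphic function $h_s$ on $\Gamma$. It has the required divisor, and
$h_s\to F$ locally uniformly on $\Gamma\cap U$.

By Cartan's theorem B and the open mapping theorem, $h_s-F$ extends to
$e_s\in\O(U)$ with $e_s\to0$. Let $H_s$ be an entire extension of $h_s$, and
let the polynomials $G_\mu$ generate the ideal of $\Gamma$. Then
$F+e_s-H_s=\sum b_\mu G_\mu$ with $b_\mu\in\O(U)$. Approximate the $b_\mu$ near
$K$ by polynomials $b_\mu'$, and take $H_s+\sum b'_\mu G_\mu$.
\end{proof}

The next lemma enlarges a disc without letting it return to a polydisc. The
method is that of Alarc\'on and L\'opez \cite{AL}.

\begin{lemma}\label{lem-extend}
Let $g$ be a map to $\C^n$, holomorphic near $\bar D$, with $\|g\|>\rho$ on
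$\partial D$, and let $R>1$. Then $g$ is a uniform limit on $\bar D$ of
polynomial maps $\gamma$ with $\|\gamma(z)\|>\rho$ for $1\le|z|\le R$.
\end{lemma}
\begin{proof}
Divide $\partial D$ into at least two closed arcs $\alpha_l$ such that
$|g_{i(l)}|>\rho$ on $\alpha_l$ for some index $i(l)$. Let
$Q_l=[1,R]\cdot\alpha_l$. Extend $g$ constantly along the radial sides of the
$Q_l$. By Mergelyan's theorem we may then assume that $g$ is polynomial and
that $|g_{i(l)}|>\rho$ on $\alpha_l$ and on both radial sides of $Q_l$.

Choose a closed annular sector $Q'_l\subset Q_l$, disjoint from these three
sides, such that $|g_{i(l)}|>\rho$ on the closure of $Q_l\setminus Q_l'$. By
Runge's theorem, for each $i$ there is a polynomial $\gamma_i$ which is close
to $g_i$ on $\bar D\cup\bigcup_{i(l)=i}Q_l$ and satisfies $|\gamma_i|>\rho$ on
$\bigcup_{i(l)\ne i}Q_l'$. Thus $|\gamma_{i(l)}|>\rho$ on
$Q_l\setminus Q'_l$, and $|\gamma_i|>\rho$ on $Q_l'$ for any $i\ne i(l)$.
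\end{proof}

We need the following case of \cite{DF}, Thm.~1.1. If $Y$ is a connected Stein
manifold of dimension at least two, then every holomorphic map from a
neighbourhood of $\bar D$ to $Y$ is a locally uniform limit on $D$ of proper
holomorphic maps $D\to Y$.

\begin{lemma}\label{lem-curve}
Let $F_1,\dots,F_N$ be entire functions with normal crossings on $P_\rho$, and
let $\Gamma$ be a finite union of polynomial curves. Let $x,y$ be interior
points of $P_\rho$ and $k\ge2$. Then there is a non-constant polynomial map
$\gamma:\C\to\C^n$ such that:
\begin{enumerate}
\item its image lies neither in $\Gamma$ nor in any $\{F_j=0\}$;
\item there are $a,b\in D$ such that $\gamma(a),\gamma(b)$ are interior points
of $P_\rho$ within distance $1/k$ of $x,y$ respectively;
\item every zero $z$ of $F_j\circ\gamma$ with $|z|\le k$ and
$\gamma(z)\in P_\rho$ has order at least $k$.
\end{enumerate}
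\end{lemma}
\begin{proof}
Moving $x$ slightly, we may assume that it differs from $y$ and lies neither
on $\Gamma$ nor on any $\{F_j=0\}$. Choose $\rho'>\rho$ such that the $F_j$
have normal crossings on $P_{\rho'}$. Let $Y$ be a connected component of
\[
\{(\xi,w)\in\C^n\times\C^N:\ \|\xi\|<\rho',\ w_j^k=F_j(\xi)
\text{ for all }j\}.
\]
This is an $n$-dimensional Stein manifold, finite and surjective over the
open polydisc of radius $\rho'$.

Join points of $Y$ above $x$ and $y$ by a real-analytic arc. Its
complexification gives a disc in $Y$ through both points. Approximate this
disc by a proper one, project to $\C^n$, and restrict to a slightly smaller
disc. We obtain a map $g$, holomorphic near $\bar D$, which satisfies (1)
and (2), with $\|g\|>\rho_1>\rho$ on $\partial D$. All zeros of $F_j\circ g$
in $\bar D$ have order divisible by $k$, and we may assume that none lies on
$\partial D$.

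Apply lemma~\ref{lem-extend} with $\rho_1$ and $R=k$. Then add a polynomial
map of bounded degree so that the approximation $\gamma$ agrees with $g$ to a
fixed high order at all these zeros. The coefficients of the correction tend
to zero as the approximation improves. So we still have $\|\gamma(z)\|>\rho$
for $1\le|z|\le k$. By Rouch\'e's theorem, $F_j\circ\gamma$ and $F_j\circ g$
have the same divisor on $\bar D$.
\end{proof}

\section{Smooth orbifolds}
\begin{theorem}\label{thm-smooth}
For every $n\ge2$ there is a closed hypersurface $Z\subset\C^n$ with simple
normal crossings such that, for every integer $m\ge2$, the smooth orbifold
$(\C^n/(1-\frac1m)Z)$ has the following properties:
\begin{enumerate}
\item its classical pseudodistance $d^*$ is a complete distance;
\item its non-classical pseudodistance $d$ vanishes identically.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a sequence $(x_k,y_k)_{k\ge2}$ with $\|x_k\|,\|y_k\|<k$, every tail of
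which is dense in $\C^n\times\C^n$. Put $r_k=1-2^{-k}$, so that
$\prod_{k\ge2}r_k\ge\frac12$. Let $\cG_k$ be the set of holomorphic maps $g$
on $D$ with
\[
g(D)\subset P_{k+2},\qquad g(0)\in P_k,\qquad
\max_{|z|\le r_k}\|g(z)\|\ge k+1 .
\]
It is compact by Montel's theorem.

We proceed by induction, with nothing chosen at stage $1$. After stage $k$ we
will have a finite family $\cF$ of entire functions and polynomial maps
$\gamma_2,\dots,\gamma_k$ with distinct image curves $\Gamma_i$. With
$\Gamma=\bigcup\Gamma_i$, they will satisfy:
\begin{enumerate}
\item[(a)] $\cF$ has normal crossings on $P_{k+2}$;
\item[(b)] each $F\in\cF$ has finitely many zeros on $\Gamma$, all in
$P_{k+2}$;
\item[(c)] for $F\in\cF$ and $i\le k$, all zeros of $F\circ\gamma_i$ in
$\{|z|\le i\}$ have order at least $i$;
\item[(d)] for $l\le k$, the family $\cF$ excludes all members of $\cG_l$;
\item[(e)] the functions introduced at stage $l\le k$ have no zeros on $P_l$.
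\end{enumerate}
At stage $k$ the old functions are changed arbitrarily little on $P_{k+1}$,
and their divisors on the old curves are not changed at all. This stage has
three steps.

{\em Step 1: a new curve.} Apply lemma~\ref{lem-curve} with $\rho=k+1$ to
$\cF$, $\Gamma$ and $x_k,y_k$. This gives $\gamma_k$ and points
$a_k,b_k\in D$. Add $\Gamma_k$ to $\Gamma$. Now replace each $F\in\cF$ by an
approximation from lemma~\ref{lem-zeros}, with $K=P_{k+1}$. This keeps the
divisors on the old curves, by (b), and removes all zeros on
$\Gamma_k\setminus P_{k+1}$. Hence (c) holds for $i=k$ as well.

{\em Step 2: new obstacles.} For each $i\le k$ choose two disjoint countable
dense subsets of $\Gamma_i\cap(P_{k+2}\setminus P_k)$. They are to consist of
smooth points of $\Gamma$ at which no old function vanishes.

Let $p$ be a point of the first (resp.~second) subset. Apply
lemma~\ref{lem-zeros} with $K=P_k\cup\{p\}$ to a function which equals $1$
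near $P_k$ and vanishes at $p$ to order exactly $i$ (resp.~$i+1$) along
$\Gamma_i$. We obtain an entire function $H_p$ without zeros on $P_k$. Its
only zero on $\Gamma$ is $p$, with the prescribed order.

Let $g\in\cG_k$. There is a non-empty open set of points $z$ with $g'(z)\ne0$
and $k<\|g(z)\|<k+1$.

If $g(D)\subset\Gamma_i$ for some $i$, the image of this open set meets both
dense subsets. So two of the $H_p\circ g$ have zeros of orders $i$ and $i+1$,
and $g$ is excluded.

Otherwise this open set contains a point $z_0$ with $g(z_0)\notin\Gamma$. Let
$\beta$ be a closed ball around $g(z_0)$ disjoint from $\Gamma\cup P_k$. As a
union of two disjoint compact convex sets, $K=P_k\cup\beta$ is polynomially
convex. Apply lemma~\ref{lem-zeros} to a function which equals $1$ near $P_k$
and which near $\beta$ is affine, with a simple zero along $g$ at $z_0$. We
obtain an entire function $H_g$ which excludes $g$ and has no zeros on
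$P_k\cup\Gamma$.

By lemma~\ref{lem-finite}, finitely many of the $H_p$ and $H_g$ exclude all
members of $\cG_k$. Add them to $\cF$. Now (b)--(e) hold.

{\em Step 3: normal crossings.} Let the polynomials $G_\mu$ generate the ideal
of $\Gamma$. Replace each $F\in\cF$ by $F+\sum_\mu t_{F,\mu}G_\mu$, with small
generic constants $t_{F,\mu}$. This changes nothing on $\Gamma$, and (d) and
(e) persist. By Sard's theorem the family has normal crossings outside
$\Gamma$.

A zero on $\Gamma$ of an old function lies in $P_{k+1}$. There the old
functions still have normal crossings, and no new function vanishes at such a
point. At any other point of $\Gamma$ at most one function vanishes, and if
one does, the point is smooth on $\Gamma$. Since $n\ge2$, some $dG_\mu$ is
non-zero there. So generically the differential of that function is non-zero
too. This proves (a).

{\em The limit.} At every stage we make the changes so small that each
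function converges locally uniformly, and that the open conditions (a), (d),
(e) obtained so far hold for the limits. We also keep each function away from
zero at one point of each $\Gamma_i$. By Hurwitz's theorem the divisors on the
$\Gamma_i$ are then preserved in the limit, and so is (c).

Let $Z$ be the union of the zero sets of the limit functions. By (e) the union
is locally finite, and by (a) it has simple normal crossings. Fix $m\ge2$.

{\em Proof of (1).} Let $f$ be a classical disc with $f(0)\in P_l$, where
$l\ge2$, and let $s<1$. For some $N\ge l$ the classical disc
$z\mapsto f(sz)$ takes values in $P_{N+2}$. By (d) it does not belong to
$\cG_N$. Hence the classical disc $z\mapsto f(sr_Nz)$ takes values in
$P_{N+1}$. Repeating this with $\cG_{N-1},\dots,\cG_l$ and letting $s\to1$, we
see that $f$ maps $\{|z|<\frac12\}$ into $P_{l+1}$. Cauchy's estimate gives
\[
\|f'(0)\|\le2\bigl(\|f(0)\|+3\bigr).
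\]
By lemma~\ref{lem-basic}, $d^*$ dominates the distance of the complete metric
$\|dx\|/(2\|x\|+6)$. So a $d^*$-Cauchy sequence has a limit in $\C^n$. It
converges for $d^*$ as well: in a polydisc with coordinates adapted to $Z$,
the map which raises all coordinates to the $m$-th power is surjective and
sends discs not mapped into $Z$ to classical discs.

{\em Proof of (2).} For $k\ge m$, condition (c) says that
$z\mapsto\gamma_k(kz)$ is an orbifold disc. Therefore
\[
d\bigl(\gamma_k(a_k),\gamma_k(b_k)\bigr)\le
2\operatorname{artanh}\frac1k\longrightarrow0 .
\]
These pairs are within $1/k$ of $(x_k,y_k)$, so every tail of their sequence
is dense. By lemma~\ref{lem-basic}, $d\equiv0$.
\end{proof}

\begin{corollary}
The complement $\C^n\setminus Z$ is Kobayashi hyperbolic. In particular, the
non-classical pseudodistances of $(\C^n/(1-\frac1m)Z)$ do not converge to the
Kobayashi pseudodistance of $\C^n\setminus Z$ as $m\to\infty$.
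\end{corollary}
\begin{proof}
A disc which avoids $Z$ is a classical disc for $m=2$.
\end{proof}

\begin{remark}
In thm.~\ref{thm-plane} the boundary is singular, and in
thm.~\ref{thm-smooth} it is transcendental. Some such feature is needed to
obtain a dense orbifold entire curve on an orbifold surface of general type.
Indeed, let $(X/\Delta)$ be a smooth projective orbifold surface and $A$ an
ample line bundle. Guo, Hou and Xie (\cite{GHX2}, Thm.~1.1) prove that every
Zariski dense entire curve satisfies
\[
T_{K_X+|\Delta|}(r)\le N^1(r,|\Delta|)+o(T_A(r))
\]
outside a set of finite measure. For an orbifold entire curve this gives
$T_{K_X+\Delta}(r)\le o(T_A(r))$, so $K_X+\Delta$ is not big.

Our constructions leave two questions. Can the hypersurface in
thm.~\ref{thm-smooth} be chosen smooth and connected? Is there a compact
example as in thm.~\ref{thm-plane} which is also klt?
\end{remark}

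\end{document}
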